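\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\eps}{\varepsilon}

\title{The radius of nonsplit digraphs and\\
the supports of well-supported equilibria}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the largest radius of an $n$-vertex digraph in which every
two vertices have a common in-neighbour is $\Theta(\log\log n)$. This
settles a problem left open by F\"ugger, Nowak and Winkler
[Discrete Appl. Math. 282 (2020), 257--264]. More generally, the answer
is $\Theta(\log\log(n/d))$ under minimum indegree $d\le n/4$.
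By the same method, the support size needed for $\eps$-well-supported
Nash equilibria of $n\times n$ win--lose games is
$(\log n)^{\Theta(1-\eps)}$ for each fixed $\eps\in(1/2,1)$, and it is
$O(\sqrt{\log n})$ for all such $\eps$. Hence $1/2$ is the threshold for
logarithmic supports in these games.
\end{abstract}

\section{Introduction}\label{sec:intro}

A digraph is \emph{nonsplit} if every two of its vertices have a common
in-neighbour. Its \emph{radius} is the least $r$ for which some vertex
has a directed path of length at most $r$ to every vertex. Given digraphs
$D_1,D_2,\ldots$ on one vertex set, we say that $u$ \emph{reaches} $v$ in
rounds $[i,j]$ if some walk from $u$ to $v$ consists of one arc from each
of $D_i,\ldots,D_j$, in this order. The \emph{broadcast time}, or dynamic
radius, of the sequence is the least $T$ such that one vertex reaches all
vertices in rounds $[1,T]$.

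Consider the nonsplit digraphs on $n$ vertices that have a loop at every
vertex and minimum indegree at least $d$, counting the loop. Let
$\rho(n,d)$ be the largest radius of such a digraph, and let
$\rho^*(n,d)$ be the largest broadcast time of a sequence of them.
Constant sequences show that $\rho(n,d)\le\rho^*(n,d)$, and $d=1$ is the
unrestricted case. Throughout, $\log$ has base two.

Nonsplit digraphs describe rounds of a distributed computation in which
any two processes hear from a common process. Charron-Bost and
Schiper~\cite{CBS} proved that $\rho^*(n,1)\le\lceil\log n\rceil$.
F\"ugger, Nowak and Winkler~\cite{FNW} improved this to $O(\log\log n)$
and related broadcast time to lower bounds for consensus; see
also~\cite{FN}. Their lower bound is $3$, and they left the true order of
growth open. That the radius is unbounded can be deduced from the
digraphs of large girth which Anbalagan, Huang, Lovett, Norin, Vetta and
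Wu~\cite{AHLNVW} derived from a theorem of Haight~\cite{Haight}, but no
comparable rate is obtained there. Our first result determines the order
of growth, for every minimum indegree.

\begin{theorem}\label{thm:radius}
For all integers $n$ and $d$ with $1\le d\le n/2$,
\[
 \log\log(n/d)-4\le\rho(n,d)\le\rho^*(n,d)\le2\log\log(n/d)+10.
\]
In particular, both $\rho(n,1)$ and $\rho^*(n,1)$ are
$\Theta(\log\log n)$.
\end{theorem}

The digraphs in~\cite{AHLNVW} were built for a question in game theory,
to which our method also applies. A \emph{win--lose game} is a two-player
game with payoff matrices $R,C\in\{0,1\}^{n\times n}$. A pair of mixed
strategies is an \emph{$\eps$-well-supported Nash equilibrium}, or
$\eps$-WSNE, if each pure strategy in either support earns within $\eps$
of a best response to the opponent's mixed strategy. Let $s(n,\eps)$ be
the least $k$ such that every $n\times n$ win--lose game has an
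$\eps$-WSNE in which both supports have size at most $k$.

Following the sampling method of Alth\"ofer~\cite{Alt} and of Lipton,
Markakis and Mehta~\cite{LMM}, Kontogiannis and Spirakis~\cite{KS} proved
that $s(n,\eps)=O(\eps^{-2}\log n)$. Logarithmic supports are necessary
for every fixed $\eps<1/2$, by a result of Feder, Nazerzadeh and
Saberi~\cite{FNS}. Daskalakis, Mehta and Papadimitriou~\cite{DMP}
proposed a conjecture on digraphs which would give bounded supports for
some $\eps<1$. Anbalagan, Norin, Savani and Vetta~\cite{ANSV} showed that
$s(n,\eps)=\Omega((\log n)^{1/3})$ for $\eps<2/3$, and the conjecture was
refuted in~\cite{AHLNVW}, where $s(n,\eps)$ is shown to be unbounded for
every $\eps<1$. To our knowledge, no sublogarithmic upper bound was known
for any fixed $\eps<1$, and no polylogarithmic lower bound was known for
any $\eps\ge2/3$. We prove both.

\begin{theorem}\label{thm:games}
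Let $n\ge2$ and $1/2<\eps<1$, and put $t=\lfloor1/(1-\eps)\rfloor$. Then
\[
 \frac14(\log n)^{(1-\eps)/4}\le s(n,\eps)\le
 \max\Bigl\{t,\ \frac{20}{(2\eps-1)^2}(\log n)^{1/t}\Bigr\}.
\]
Moreover,
\[
 \min_{\eps<1}s(n,\eps)=
 \Theta\Bigl(\frac{\log\log n}{\log\log\log n}\Bigr).
\]
\end{theorem}

Here $t\ge2$ and $1/t\le\frac32(1-\eps)$. So the exponent of $\log n$ has
order $1-\eps$, and it falls from $1$ to at most $1/2$ as $\eps$ passes
$1/2$. We do not determine the exact exponent, nor the leading constant
in Theorem~\ref{thm:radius}.

\paragraph{Our approach.}
We adapt the method by which Wang~\cite{Wang} determined codegree Tur\'an
densities of even zycles. There the desired object is a closed walk in an
auxiliary digraph. A small random set is shown to be reachable from every
vertex in exactly two steps, and this set is then shrunk by repeatedly
passing to common successors. We use these operations with all arcs
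reversed. The two-step cover replaces $n$ by $n/d$ in the argument
of~\cite{FNW}. For games, we shrink a sample of size $O(\log n)$ in $t$
steps while carrying weights along, so that only the last step loses any
mass. The resulting closed walk of length $2t$ gives an equilibrium.
Both lower bounds come from one digraph, whose vertices record just
enough of the shrinking process to exclude short closed walks.

Section~\ref{sec:covers} contains three covering lemmas. In
Section~\ref{sec:walks} we show when short closed walks are forced and
when they can be avoided. The two theorems are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:remarks} lists the
questions that remain.

\section{Auxiliary results on covers}\label{sec:covers}

Closed walks always have positive length. We write $N^+(v)$ for the
out-neighbourhood of $v$, and $N^{+j}(v)$ for the set of ends of walks of
length exactly $j$ from $v$. For a set $T$, put
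$N^{+j}(T)=\bigcup_{v\in T}N^{+j}(v)$.

The first lemma is the opening step of \cite[Lemma~2.1]{Wang}, stated for
two different digraphs. A similar two-step argument appears
in~\cite{BLT}.

\begin{lemma}\label{lem:two}
Let $D_1,D_2$ be digraphs on the same $n$ vertices, both of minimum
indegree at least $d$, and suppose that $x=n/d\ge2$. There is a set $S$
of at most $x^2$ vertices such that every vertex is reached in rounds
$[1,2]$ from some vertex of $S$.
\end{lemma}

\begin{proof}
Let $m=\lceil x\ln x\rceil$, so that $m\le x(x-1)+1\le x^2$. Form $S$ from
$m$ independent uniformly random vertices, and let $U$ be the set of
vertices with no $D_1$-in-neighbour in $S$. Then
\[
 \mathbb E|U|\le n(1-1/x)^m<ne^{-m/x}\le d.
\]
Take an outcome with $|U|<d$. Every vertex has a $D_2$-in-neighbour
outside $U$, and that vertex has a $D_1$-in-neighbour in $S$.
\end{proof}

Next we record the standard sampling estimate.

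\begin{lemma}\label{lem:sample}
Let $\mu$ be a probability measure on a finite set $X$, and let
$\mathcal F$ be a family of at most $M$ subsets of $X$. If $\eta>0$ and
$N$ is a positive integer with $2\eta^2N>\ln M$, then there are
$x_1,\ldots,x_N\in X$, not necessarily distinct, such that
\[
 |\{i:x_i\in F\}|\le(\mu(F)+\eta)N\qquad\text{for every }F\in\mathcal F.
\]
\end{lemma}

\begin{proof}
Draw the $x_i$ independently from $\mu$. By Hoeffding's inequality, a
given $F$ violates the conclusion with probability at most
$e^{-2\eta^2N}<1/M$.
\end{proof}

A \emph{$k$-distribution} is a probability measure whose support has size
at most $k$. A part $X$ of a bipartite digraph is
\emph{$(k,\gamma)$-dominated} if, for every $k$-distribution $\mu$ on
$X$, some vertex $v$ satisfies $\mu(N^+(v))\ge\gamma$. This is a weighted
and reversed form of the common-successor properties in~\cite{Wang}.

\begin{lemma}\label{lem:shrink}
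Let $k$ be even, and let $\lambda=\beta k/4\ge1$. Suppose that both parts
of a bipartite digraph are $(k,\beta)$-dominated. If $j\ge0$ and $S$ is a
set of at most $k\lambda^j$ vertices in one part, then
$S\subseteq N^{+j}(T)$ for some set $T$ of at most $k$ vertices in one
part.
\end{lemma}

\begin{proof}
For $j=0$, take $T=S$. For $j\ge1$ it suffices, by induction, to find a
set $S'$ in the other part with $|S'|\le k\lambda^{j-1}$ and
$S\subseteq N^{+1}(S')$.

We build $S'$ greedily. While at least $k/2$ vertices of $S$ have no
in-neighbour in $S'$, consider the uniform distribution on $k/2$ of them.
Some vertex sends arcs to at least $\beta k/2=2\lambda$ of these, and we
add it to $S'$. This happens at most $|S|/(2\lambda)$ times. Every vertex
has an in-neighbour, since point masses are $k$-distributions. We finish
by adding one in-neighbour for each remaining vertex of $S$. Altogether,
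\[
 |S'|\le\frac{k\lambda^{j-1}}2+\frac k2\le k\lambda^{j-1}.\qedhere
\]
\end{proof}

\section{Closed walks in dominated digraphs}\label{sec:walks}

We first show that domination of sets of size about $(\log n)^{1/t}$
forces a closed walk of length $2t$. The required proportions $\alpha$
and $\beta$ do not tend to $1$ as $t$ grows.

\begin{lemma}\label{lem:closed}
Let $D$ be a bipartite digraph with nonempty parts $A$ and $B$ of size at
most $n$. Let $k$ be even and $0<\beta\le\alpha\le1$, and suppose that
$B$ is $(k,\alpha)$-dominated and $A$ is $(k,\beta)$-dominated. Let
$t\ge1$ be an integer, and put $\gamma=\alpha$ if $t$ is even and
$\gamma=\beta$ if $t$ is odd. If some $\eta>0$ satisfies
\[
 \alpha+\gamma>1+2\eta
 \qquad\text{and}\qquad
 \Bigl(\frac{\beta k}4\Bigr)^t\ge1+\frac{\ln n}{2\eta^2},
\]
then $D$ has a closed walk of length $2t$.
\end{lemma}

\begin{proof}
Put $\gamma_A=\alpha$ and $\gamma_B=\beta$. Let $\lambda=\beta k/4$ and
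$N=\lfloor\ln n/(2\eta^2)\rfloor+1$. Then $\lambda\ge1$ and
$N\le\lambda^t\le k\lambda^{t-1}$.

\medskip
\noindent\textbf{Claim.}
Let $Z\in\{A,B\}$, and let $\mu$ be a probability measure on the part in
which walks of length $t$ from $Z$ end. Then some $z\in Z$ satisfies
$\mu(N^{+t}(z))\ge\gamma_Z-\eta$.

\smallskip
\noindent\emph{Proof of the claim.}
Apply Lemma~\ref{lem:sample} to $\mu$ and the family
$\{N^{+t}(z):z\in Z\}$, obtaining $x_1,\ldots,x_N$. Both parts are
$(k,\beta)$-dominated. So Lemma~\ref{lem:shrink} gives a set $T$ of at
most $k$ vertices and a map $f\colon\{1,\ldots,N\}\to T$ with
\[
 x_i\in N^{+(t-1)}(f(i))\qquad(1\le i\le N).
\]
By parity, $T$ lies in the part opposite to $Z$, which is
$(k,\gamma_Z)$-dominated. Give each $v\in T$ the weight $|f^{-1}(v)|/N$.
This is a $k$-distribution, so some $z\in Z$ satisfies $z\to f(i)$ for at
least $\gamma_ZN$ indices $i$. For all these indices
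$x_i\in N^{+t}(z)$. The choice of the sample now gives
$\gamma_Z\le\mu(N^{+t}(z))+\eta$.\hfill$\diamond$

\medskip
Let $X=A$ if $t$ is even and $X=B$ if $t$ is odd, so that
$\gamma_X=\gamma$. Walks of length $t$ lead from $A$ to $X$ and from $X$
to $A$. By the claim with $Z=A$, for every probability measure on $X$,
one of the sets $N^{+t}(a)$ with $a\in A$ has measure at least
$\alpha-\eta$. The minimax theorem therefore provides a probability
measure $\nu$ on $A$ such that
\begin{equation}\label{eq:minimax}
 \nu\bigl(\{a\in A:z\in N^{+t}(a)\}\bigr)\ge\alpha-\eta
 \qquad\text{for every }z\in X.
\end{equation}
Apply the claim to $\nu$, with $Z=X$. We obtain $z\in X$ with
$\nu(N^{+t}(z))\ge\gamma-\eta$. Since $\alpha+\gamma-2\eta>1$, the set
$N^{+t}(z)$ meets the set in~\eqref{eq:minimax}. A vertex $a$ in both
sets has walks of length $t$ to and from $z$.
\end{proof}

In the other direction, short closed walks can be avoided with a number
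of vertices that is doubly exponential in their length. Vertices that
represent subsets were already used in~\cite{ANSV}. Here each vertex
carries one subset for every distance.

\begin{lemma}\label{lem:lists}
Let $k\ge2$, $g\ge1$, $d\ge1$ and $n\ge d\,k^{9k^{g-1}}$ be integers.
There is a digraph $\Gamma$ on $n$ vertices such that
\begin{enumerate}
\item[\textup{(i)}] every set of at most $k$ vertices has at least $d$
common in-neighbours;
\item[\textup{(ii)}] there is no closed walk of length at most $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q$ be a set of $q=2k^g$ labels. We define a digraph $\Gamma_0$ whose
vertices are all sequences
\[
 v=\bigl(S_0(v),S_1(v),\ldots,S_{g-1}(v)\bigr)
\]
of subsets of $Q$ with $|S_0(v)|=1$ and $|S_j(v)|\le k^j$ for every $j$.
There is an arc $v\to u$ exactly when
\begin{align}
 S_j(u)&\subseteq S_{j+1}(v)&&(0\le j\le g-2),\label{eq:shift}\\
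 S_j(u)\cap S_0(v)&=\emptyset&&(0\le j\le g-1).\label{eq:fresh}
\end{align}

Let $u_1,\ldots,u_k$ be vertices, possibly with repetitions. The sets
$S_j(u_i)$ contain at most $k+k^2+\dots+k^g<q$ labels in total. Let
$S_0(v)$ consist of a label lying in none of them, and put
\[
 S_{j+1}(v)=S_j(u_1)\cup\dots\cup S_j(u_k)\qquad(0\le j\le g-2).
\]
Then $v$ is a vertex of $\Gamma_0$, and $v\to u_i$ for every $i$.

By~\eqref{eq:shift} and induction on $j$, a walk of length $j\le g-1$
from $u$ to $w$ forces $S_0(w)\subseteq S_j(u)$. Suppose that a closed
walk of length $\ell\le g$ begins with the arc $v\to u$. The rest of the
walk gives $S_0(v)\subseteq S_{\ell-1}(u)$, which
contradicts~\eqref{eq:fresh}. So $\Gamma_0$ satisfies (ii).

We next count the vertices. For $1\le m\le q$, the set $Q$ has at most
$(eq/m)^m$ subsets of size at most $m$. When $m=k^{g-1-i}$, we have
$eq/m=2ek^{i+1}\le k^{i+7/2}$, because $2e<2^{5/2}$. Hence
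\[
 \log_k|V(\Gamma_0)|\le\sum_{i=0}^{g-1}\Bigl(i+\frac72\Bigr)k^{g-1-i}
 \le k^{g-1}\sum_{i\ge0}\Bigl(i+\frac72\Bigr)2^{-i}=9k^{g-1}.
\]

Finally, partition $n$ vertices into classes of size at least $d$, one
for each vertex of $\Gamma_0$. Replace each arc of $\Gamma_0$ by all arcs
from the first class to the second. The resulting digraph $\Gamma$
satisfies (i). Its closed walks project to closed walks of the same
length in $\Gamma_0$, so it satisfies (ii).
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We begin with the radius. The halving step in the upper bound
follows~\cite{FNW}. Lemma~\ref{lem:two} lets us carry it out between two
sets whose sizes depend only on $n/d$.

\begin{proof}[Proof of Theorem~\ref{thm:radius}]
Put $x=n/d$ and $t=\lceil\log\log x\rceil+2$, so that $2^t\ge4\log x$.
Let $D_1,D_2,\ldots$ be nonsplit digraphs of minimum indegree at least
$d$ on an $n$-set $V$. In any $t$ consecutive rounds, any set of at most
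$2^t$ vertices is reached from a single vertex. Indeed, we may work
backwards from the last round, each time pairing up the current vertices
and replacing each pair by a common in-neighbour.

Let $S$ and $S'$ be the sets given by Lemma~\ref{lem:two} for
$(D_{t+1},D_{t+2})$ and $(D_{2t+3},D_{2t+4})$, respectively. For
$v\in S$, let $F_v$ be the set reached from $v$ in rounds $[t+1,2t+2]$.
Any $2^t$ vertices are reached from one vertex in rounds $[t+3,2t+2]$,
and that vertex is reached from $S$ in rounds $[t+1,t+2]$. Thus any $2^t$
vertices lie in a common set $F_v$.

Let $W\subseteq V$ be nonempty, and let $\mu$ be uniform on $W$. As
$2^t/2\ge2\log x>\ln|S|$, Lemma~\ref{lem:sample} applies to the family
$\{F_v:v\in S\}$ with $\eta=1/2$ and $N=2^t$. The whole sample lies in
some $F_v$, and so $\mu(F_v)\ge1/2$. In other words, every set of
vertices is at least half covered by some $F_v$. Since $|S'|\le x^2$,
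repeating this step covers $S'$ with at most
\[
 \lfloor2\log x\rfloor+1\le2^t
\]
sets $F_v$. The corresponding vertices $v$ are reached from a single
vertex $o$ in rounds $[1,t]$. Then $o$ reaches all of $S'$ in rounds
$[1,2t+2]$, and all of $V$ in rounds $[1,2t+4]$. The upper bound follows
because $2t+4\le2\log\log x+10$.

The lower bound is trivial if $\log x<9$. Otherwise, let $g\ge1$ be the
largest integer with $9\cdot2^{g-1}\le\log x$. By maximality,
$g>\log\log x-4$. Take $\Gamma$ from Lemma~\ref{lem:lists} with $k=2$,
and add a loop at every vertex. The resulting digraph is nonsplit and has
minimum indegree at least $d$. Given a vertex $v$, let $u$ be an
in-neighbour of $v$ in $\Gamma$; note that $u\ne v$. A path from $v$ to
$u$ uses no loop, and together with the arc $u\to v$ it forms a closed
walk in $\Gamma$. It therefore has length at least $g$. Hence
$\rho(n,d)\ge g$.
\end{proof}

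We turn to games. As in~\cite{DMP}, associate with a win--lose game a
bipartite digraph $D$ whose parts are the set $A$ of rows and the set $B$
of columns, where
\[
 a\to b\iff R_{ab}=1,\qquad b\to a\iff C_{ab}=1.
\]
A pure strategy $v$ earns $\mu(N^+(v))$ against a mixed strategy $\mu$ of
the opponent. The next lemma supplies the hypotheses of
Lemma~\ref{lem:closed}.

\begin{lemma}\label{lem:game}
Let $1/2<\eps<1$ and $k\ge1$. Suppose that a win--lose game has no
$\eps$-WSNE with both supports of size at most $k+1$. Then, possibly
after exchanging the players, there is a nonempty set $B'\subseteq B$
such that, in $D[A\cup B']$, the part $B'$ is $(k,\eps)$-dominated and
the part $A$ is $(k,2-1/\eps)$-dominated.
\end{lemma}

\begin{proof}
Call a $(k+1)$-distribution on $A$ or on $B$ \emph{flat} if no pure
strategy of the opponent earns more than $\eps$ against it. Every pure
strategy is within $\eps$ of a best response to a flat distribution.
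Flat distributions on both $A$ and $B$ would thus form an $\eps$-WSNE.
We may therefore assume that there is none on $A$.

Fix a row $r$, write $\mathbf 1_r$ for the point mass at $r$, and let
$B'=\{b\in B:b\to r\}$. This set is nonempty because $\mathbf 1_r$ is not
flat. Every column in $B'$ earns $1$ against $\mathbf 1_r$. If $\mu$ were
a flat distribution on $B'$, then $(\mathbf 1_r,\mu)$ would be an
$\eps$-WSNE. Hence $B'$ is $(k,\eps)$-dominated.

Now let $\mu$ be a $k$-distribution on $A$, and put
$\mu'=(1-\eps)\mathbf 1_r+\eps\mu$. Since $\mu'$ is not flat, some column
$b$ satisfies $\mu'(N^+(b))>\eps$. This forces $b\to r$, so $b\in B'$.
It also gives $\eps\mu(N^+(b))>\eps-(1-\eps)$, that is,
$\mu(N^+(b))>2-1/\eps$.
\end{proof}

For the lower bound we need a theorem of Chv\'atal and
Szemer\'edi~\cite{CS}.

\begin{proposition}\label{prop:CS}
Every loopless digraph with $N$ vertices and minimum outdegree at least
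$r\ge1$ has a directed cycle of length at most $2N/(r+1)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:games}]
For the upper bound, put
\[
 \sigma=2\eps-1,\qquad\alpha=\eps,\qquad\beta=2-1/\eps,\qquad
 \eta=\sigma/5.
\]
Then $\sigma\le\beta\le\alpha$. Let $k$ be the least even integer that is
at least $16\sigma^{-2}(\log n)^{1/t}$, so that
$k+1\le20\sigma^{-2}(\log n)^{1/t}$. We may assume that the game has no
$\eps$-WSNE with both supports of size at most $k+1$. Let $B'$ be given
by Lemma~\ref{lem:game}.

We check the two inequalities in Lemma~\ref{lem:closed}. If $t$ is even,
then $2\alpha=1+\sigma>1+2\eta$. If $t$ is odd, then $t\ge3$, so
$\eps\ge2/3$ and $\beta\ge1/2$. In this case
$\alpha+\beta\ge1+\sigma/2>1+2\eta$. Furthermore, since $t\ge2$,
\[
 \Bigl(\frac{\beta k}4\Bigr)^t\ge\Bigl(\frac4\sigma\Bigr)^t\log n
 \ge\frac{16\log n}{\sigma^2}\ge1+\frac{\ln n}{2\eta^2}.
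\]
Thus $D[A\cup B']$ has a closed walk of length $2t$, and hence a directed
cycle of length $2\ell$ for some $\ell\le t$. Let each player mix
uniformly over their $\ell$ strategies on this cycle. Each of these
strategies earns at least $1/\ell\ge1/t\ge1-\eps$, and no strategy earns
more than $1$. We have found an $\eps$-WSNE with supports of size at most
$t$.

For the lower bound, let $\Gamma$ be given by Lemma~\ref{lem:lists} with
$d=1$, for parameters $k$ and $g$ chosen below. Let $G_{k,g}$ be the game
whose rows and columns are both indexed by $V(\Gamma)$, with $R_{uv}=1$
if and only if $u\to v$, and $C_{uv}=1$ if and only if $v\to u$. Closed
walks in its digraph project to $\Gamma$, so they have length greater
than $g$. Every $k$-distribution has a response earning $1$.
Consequently,
\begin{equation}\label{eq:earn}
 \begin{minipage}{0.8\textwidth}
 in an $\eps$-WSNE of $G_{k,g}$ with supports of size at most $k$,
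 every strategy in either support earns at least $1-\eps$.
 \end{minipage}
\end{equation}

Put $\delta=1-\eps$, $g=\lfloor4/\delta\rfloor\ge8$ and
$k=\lfloor(\frac19\log n)^{1/g}\rfloor$. If $k\le1$, then
$(\log n)^{\delta/4}\le(\log n)^{1/g}<4$, and there is nothing to prove.
Otherwise $k^{9k^{g-1}}\le2^{9k^g}\le n$, so $G_{k,g}$ is defined.
Suppose that it has an $\eps$-WSNE with supports of size at most $k$.
For a large integer $M$, take the subdigraph induced by the two supports,
and replace each strategy played with probability $p$ by
$\lceil Mp\rceil$ copies. The new digraph has at most $2M+2k$ vertices.
By~\eqref{eq:earn}, its minimum outdegree is at least $\delta M$.
Proposition~\ref{prop:CS} gives a cycle of length at most
$4(M+k)/(\delta M)$, which is less than $g+1$ for large $M$. This cycle
projects to a closed walk of length at most $g$, a contradiction.
Therefore
\[
 s(n,\eps)\ge k+1>\Bigl(\frac{\log n}9\Bigr)^{1/g}
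 \ge\frac14(\log n)^{\delta/4}.
\]

To prove the last assertion, let $n$ be large and put
$L=\log\log n/\log\log\log n$, so that $(\log\log n)^L=\log n$. For
$t=\lceil2L\rceil$ and $\eps=1-1/t$, we have
$(\log n)^{1/t}\le\sqrt{\log\log n}=o(L)$. The upper bound just proved
gives $s(n,\eps)\le\lceil2L\rceil$.

Conversely, take $k=\lfloor L/3\rfloor$ and $g=2k$. Then
$9k^g\le9(\log n)^{2/3}\le\log n$, so $G_{k,g}$ is defined. Suppose that
it has an $\eps$-WSNE with supports of size at most $k$, for some
$\eps<1$. By~\eqref{eq:earn}, every strategy in either support has an
out-neighbour in the other support. The two supports then contain a cycle
of length at most $2k=g$, which is impossible. Hence $s(n,\eps)>k$ for
every $\eps<1$.
\end{proof}

The result extends to arbitrary payoffs through the rounding argument
of~\cite{DMP}. Define $s^*(n,\eps)$ in the same way as $s(n,\eps)$, but
for payoff matrices with entries in $[0,1]$.

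\begin{corollary}\label{cor:general}
For each fixed $\eps\in(3/4,1)$, we have
$s^*(n,\eps)=(\log n)^{\Theta(1-\eps)}$ and
$s^*(n,\eps)=O(\sqrt{\log n})$.
\end{corollary}

\begin{proof}
Obtain $R'$ and $C'$ from $R$ and $C$ by rounding entries of size at
least $1/2$ to $1$ and all other entries to $0$. Entrywise,
$R'/2\le R\le(1+R')/2$, and likewise for $C$. A $(2\eps-1)$-WSNE of the
rounded game is therefore an $\eps$-WSNE of the original game. Thus
$s(n,\eps)\le s^*(n,\eps)\le s(n,2\eps-1)$, and
Theorem~\ref{thm:games} applies to both ends.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:radius} gives the order of the radius, but its two
bounds differ by a factor of two. The upper bound spends about
$\log\log n$ rounds on covering half of any given set, and as many again
on merging the resulting covers. The construction in
Lemma~\ref{lem:lists} accounts for only one of these stages.

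\begin{problem}
Does $\rho(n,1)/\log\log n$ converge? If so, what is the limit in
$[1,2]$?
\end{problem}

A similar gap occurs for games. For fixed $1/2<\eps<2/3$, the lower bound
of~\cite{ANSV} is stronger than ours. Together with
Theorem~\ref{thm:games}, it gives
\[
 \Omega\bigl((\log n)^{1/3}\bigr)\le s(n,\eps)\le
 O\bigl((\log n)^{1/2}\bigr).
\]
Our upper bound does not cover $\eps=1/2$, where the proportion
$2-1/\eps$ in Lemma~\ref{lem:game} vanishes.

\begin{problem}
Find the exact exponent of $\log n$ in $s(n,\eps)$ for $1/2\le\eps<1$.
\end{problem}

Finally, Corollary~\ref{cor:general} and~\cite{FNS} place the threshold
for logarithmic supports in general games between $1/2$ and $3/4$.
Deligkas, Fasoulakis and Markakis~\cite{DFM} showed that an $\eps$-WSNE
can be found in polynomial time for every fixed $\eps>1/2$, which
suggests the following question.

\begin{problem}
Is $s^*(n,\eps)=o(\log n)$ for every fixed $\eps>1/2$?
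\end{problem}

\end{document}
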